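\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\lex}{lex}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[The regularity of binomial edge ideals of closed graphs]
{On the regularity of binomial edge ideals of closed graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ene and Zarojanu proved that, for a connected closed graph $G$, both $S/J_G$ and
$S/\ini_{\lex}(J_G)$ have regularity equal to the length of a longest induced
path of $G$. We prove this by one induction on sets of edges, using one exact
sequence. The argument needs neither weakly chordal graphs nor induced matchings.
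\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a simple graph on $[n]$, let $K$ be a field, and put
$S=K[x_1,\ldots,x_n,y_1,\ldots,y_n]$. The \emph{binomial edge ideal}
$J_G\subset S$, defined in \cite{HHHKR} and \cite{Oh}, has one generator
$f_{ij}=x_iy_j-x_jy_i$ for each edge $\{i,j\}$ with $i<j$. The graph is
\emph{closed} with respect to its labeling if two neighbors of a vertex are
adjacent whenever both are larger, or both are smaller, than that vertex.

Let $\ell$ be the length of a longest induced path of $G$. Matsuda and Murai
\cite{MM} showed that $\reg(S/J_G)\geq \ell$. Ene and Zarojanu
\cite[Theorem 2.2]{EZ} showed that, if $G$ is connected and closed, then equality
holds, and that the lexicographic initial ideal has the same regularity. This
initial ideal is the edge ideal of a bipartite graph $H$, and their proof has two
halves. In the first, they check that $H$ is weakly chordal and apply a theorem of
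Woodroofe \cite{W} to identify the regularity with the induced matching number of
$H$. Woodroofe's theorem rests in turn on an inequality of Kalai and Meshulam and
on a covering theorem of Busch, Dragan and Sritharan. In the second half
\cite[Proposition 2.5]{EZ}, they normalize a maximum induced matching of $H$ and
turn it into an induced path of $G$ by a case analysis.

Much more is now known about the Betti numbers of these ideals. The graph $H$ is a
skew Ferrers graph, so the rectangular decompositions of Nagel and Reiner \cite{NR}
apply to it. Peeva \cite{P2} proved that $J_G$ and its initial ideal have the same
graded Betti numbers. Recently, Hoang and Vu \cite{HV} used Betti splittings to
write the Betti numbers of a skew Ferrers ideal as sums over induced matchings.
Their formula can replace the first half of the original proof, but one still has
to pass from matchings in $H$ to paths in $G$. The extension of the theorem to
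powers in \cite{ERT} also relies on the second half.

In this note we bypass both halves and compare the regularity with induced paths
directly. We remove the generators of the initial ideal one at a time. At each step
the colon ideal contributes $1$ to the regularity bound, and Lemma~\ref{extend}
pays for it with one more edge of an induced path. That lemma, together with the
inductive statement in Proposition~\ref{upper}, is the contribution of the note.

The other ingredients are known, and we reprove them. Lemma~\ref{interval} is the
interval description of closed graphs \cite{EHH,CE}, and Lemma~\ref{lower} is the
argument of Matsuda and Murai. The closest earlier work is \cite{HV}: up to
indexing, our order of removal and the colon formula \eqref{colon} are those of
\cite[Lemma 2.7]{HV}, although we do not need the Betti splitting established
there. The proof quotes only the Gr\"obner basis of $J_G$ and textbook facts.

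\section{Preliminaries}

As in \cite{EZ}, a closed graph is always taken with a labeling with respect to
which it is closed. The length of a path is its number of edges.

\subsection{Closed graphs}
Order the monomials of $S$ lexicographically, with
$x_1>\cdots>x_n>y_1>\cdots>y_n$. Write the edges of $G$ as pairs $(i,j)$ with
$i<j$, and let $E$ be the set of these pairs. If $G$ is closed, then the $f_{ij}$
form a Gr\"obner basis of $J_G$ by \cite[Theorem 1.1]{HHHKR}, so that
\begin{equation}\label{initial}
\ini_{\lex}(J_G)=(x_iy_j : (i,j)\in E).
\end{equation}

\begin{Lemma}\label{interval}
Let $G$ be a connected closed graph on $[n]$.
\begin{enumerate}
\item[(a)] The vertices of an induced path, read from a suitable end, are increasing.
\item[(b)] $(i,i+1)\in E$ for $1\leq i<n$.
\item[(c)] If $(i,j)\in E$ and $i\leq p<q\leq j$, then $(p,q)\in E$.
\end{enumerate}
\end{Lemma}

\begin{proof}
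(a) Otherwise some inner vertex is larger than both, or smaller than both, of its
neighbors on the path, and these two neighbors are then adjacent.

(b) A shortest path from $i$ to $i+1$ is induced, hence increasing, hence a single
edge.

(c) Suppose $j>i+1$. By (b) and closedness at $i$ and at $j$, both $(i+1,j)$ and
$(i,j-1)$ are edges. Now use induction on $j-i$.
\end{proof}

\subsection{Bounds for the regularity}
Recall that $\reg M=\max\{j-i:\Tor_i^S(M,K)_j\neq 0\}$ for a nonzero finitely
generated graded $S$-module $M$. We use three standard facts, in which all ideals
are proper and homogeneous.
\begin{enumerate}
\item[(R1)] If $0\to A\to B\to C\to 0$ is an exact sequence of such modules, then
$\reg C\leq\max\{\reg A-1,\ \reg B\}$; see \cite[Corollary 18.7]{P}.
\item[(R2)] $\reg(S/J)\leq\reg(S/\ini_{\lex}(J))$; see \cite[Theorem 3.3.4]{HH}.
\item[(R3)] If $I$ and $J$ are generated in disjoint sets of variables, then
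$\reg(S/(I+J))=\reg(S/I)+\reg(S/J)$, because the tensor product of the minimal
resolutions of $S/I$ and $S/J$ minimally resolves $S/(I+J)$. In particular, the
regularity is unchanged if we add to $I$ variables that do not occur in its
generators.
\end{enumerate}

The following bound holds for all graphs. We prove the case that we need.

\begin{Lemma}[\cite{MM}]\label{lower}
If a connected closed graph $G$ has an induced path $P$ of length $\ell$, then
$\reg(S/J_G)\geq\ell$.
\end{Lemma}

\begin{proof}
Let $v_0<\cdots<v_\ell$ be the vertices of $P$, and grade $S$ by giving $x_i$ and
$y_i$ the $i$th unit vector of $\mathbb{Z}^n$ as degree. The $\ell$ generators of
$J_P\subset S$ have pairwise coprime initial terms $x_{v_{t-1}}y_{v_t}$, so they
form a regular sequence. Their Koszul complex shows that
$\Tor_\ell^S(S/J_P,K)_\alpha\neq0$, where $\alpha$ is the sum of their degrees.
This $\alpha$ is supported on the vertices of $P$ and has total degree $2\ell$.

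Since $P$ is induced, $J_P$ and $J_G$ agree in all degrees supported on the
vertices of $P$. Hence the Koszul complexes of $S/J_P$ and $S/J_G$ on the variables
of $S$ agree in degree $\alpha$. Thus $\Tor_\ell^S(S/J_G,K)_\alpha\neq0$, and
$\reg(S/J_G)\geq 2\ell-\ell$.
\end{proof}

\section{Regularity}

\begin{Theorem}[Ene--Zarojanu]\label{main}
Let $G_1,\ldots,G_r$ be the connected components of a closed graph $G$ on $[n]$,
and let $\ell_i$ be the length of a longest induced path of $G_i$. Then
\[
\reg(S/J_G)=\reg(S/\ini_{\lex}(J_G))=\ell_1+\cdots+\ell_r.
\]
\end{Theorem}

Until the proof of the theorem, $G$ is connected and closed. Call $U\subseteq E$ an
\emph{upper set} if, together with an edge $(a,b)$, it contains every edge $(i,j)$
with $i\geq a$ and $j\geq b$. Put
\[
I_U=(x_iy_j:(i,j)\in U),
\]
and let $\ell(U)$ be the largest length of an induced path of $G$ all of whose
edges lie in $U$. In particular, $\ell(\emptyset)=0$.

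\begin{Lemma}\label{extend}
Let $U$ be an upper set, let $(a,b)\in U$, and let $c$ be the largest neighbor of
$a$ in $G$. Then
\[
V=\{(i,j)\in E: i\geq b,\ j>c\}
\]
is an upper set contained in $U\setminus\{(a,b)\}$, and $\ell(V)+1\leq\ell(U)$.
\end{Lemma}

\begin{proof}
The first assertion follows from $a<b\leq c$. If $V=\emptyset$, the edge $(a,b)$
gives the inequality. Otherwise, let $v_0<v_1<\cdots<v_k$ be an induced path with
edges in $V$, where $k=\ell(V)\geq1$. Then $v_0\geq b$ and $v_1>c$.

By Lemma~\ref{interval}(b), the sequence $a,b,b+1,\ldots,v_0$ is a path, and its
edges lie in $U$. Its last vertex is adjacent to $v_1$, while its first vertex is
not. So it has an edge $(u,w)$ such that $w$ is adjacent to $v_1$ and $u$ is not.
Since $b\leq w\leq v_0$, we have $(w,v_1)\in V$, and
\[
u<w<v_1<\cdots<v_k
\]
is a path of length $k+1$ with edges in $U$. It is induced. Indeed, $u$ is not
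adjacent to $v_1$, and an edge from $u$ or $w$ to some $v_t$ with $t\geq2$ would
give $(v_0,v_t)\in E$ by Lemma~\ref{interval}(c).
\end{proof}

\begin{Proposition}\label{upper}
For every upper set $U$ we have $\reg(S/I_U)\leq\ell(U)$.
\end{Proposition}

\begin{proof}
We use induction on $|U|$. Both sides vanish if $U=\emptyset$. Otherwise, choose
$(a,b)\in U$ with $a$ as small as possible and, subject to this, with $b$ as small
as possible. Then $U'=U\setminus\{(a,b)\}$ is an upper set. With $c$ and $V$ as in
Lemma~\ref{extend}, we claim that
\begin{equation}\label{colon}
I_{U'}:x_ay_b=(x_i:a<i<b)+(y_j:b<j\leq c)+I_V.
\end{equation}
The pairs $(i,b)$ with $a<i<b$ and $(a,j)$ with $b<j\leq c$ are edges by
Lemma~\ref{interval}(c), so they lie in $U'$. As $V\subseteq U'$, the right side is
contained in the left. Conversely, the left side is generated by the monomials
$m=x_iy_j/\gcd(x_iy_j,x_ay_b)$ with $(i,j)\in U'$, and each of them lies in the
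right side:
\begin{itemize}
\item if $i=a$, then $m=y_j$ with $b<j\leq c$;
\item if $a<i<b$, then $x_i$ divides $m$;
\item if $i\geq b$, then $m=x_iy_j$, and either $b<j\leq c$ or $(i,j)\in V$.
\end{itemize}

The variables listed in \eqref{colon} do not occur in the generators of $I_V$, so
$S/(I_{U'}:x_ay_b)$ and $S/I_V$ have the same regularity by (R3). Apply (R1) to
\[
0\longrightarrow \bigl(S/(I_{U'}:x_ay_b)\bigr)(-2)
\xrightarrow{\ x_ay_b\ } S/I_{U'}\longrightarrow S/I_U\longrightarrow0.
\]
Using the inductive hypothesis for $V$ and $U'$, and then Lemma~\ref{extend}, we
obtain
\begin{align*}
\reg(S/I_U)&\leq\max\{\reg(S/I_V)+1,\ \reg(S/I_{U'})\}\\
&\leq\max\{\ell(V)+1,\ \ell(U')\}\leq\ell(U).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Each component is closed with respect to the induced order of its vertices, and
different components involve disjoint sets of variables. By \eqref{initial} and
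(R3), both regularities are additive over the components, so we may assume that $G$
is connected. The set $E$ is an upper set, and $I_E=\ini_{\lex}(J_G)$. Therefore
Lemma~\ref{lower}, (R2) and Proposition~\ref{upper} give
\[
\ell(E)\leq\reg(S/J_G)\leq\reg(S/\ini_{\lex}(J_G))\leq\ell(E),
\]
and $\ell(E)$ is the length of a longest induced path of $G$.
\end{proof}

The two consequences drawn in \cite{EZ} follow at once.

\begin{Corollary}
For a closed graph $G$, the numbers $\reg(S/J_G)$ and $\reg(S/\ini_{\lex}(J_G))$
are the same for all fields $K$.
\end{Corollary}

\begin{Corollary}
Among the connected closed graphs on $[n]$, only the path satisfies
$\reg(S/J_G)=n-1$.
\end{Corollary}

\begin{thebibliography}{99}

\bibitem{CE} D. A. Cox, A. Erskine, \emph{On closed graphs I}, arXiv:1306.5149.

\bibitem{EHH} V. Ene, J. Herzog, T. Hibi, \emph{Cohen--Macaulay binomial edge
ideals}, Nagoya Math. J. \textbf{204} (2011), 57--68.

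\bibitem{ERT} V. Ene, G. Rinaldo, N. Terai, \emph{Powers of binomial edge ideals
with quadratic Gr\"obner bases}, arXiv:2009.08341.

\bibitem{EZ} V. Ene, A. Zarojanu, \emph{On the regularity of binomial edge ideals},
Math. Nachr. \textbf{288} (2015), 19--24. Statement numbers refer to
arXiv:1307.2141.

\bibitem{HH} J. Herzog, T. Hibi, \emph{Monomial Ideals}, Grad. Texts in Math.
\textbf{260}, Springer, 2011.

\bibitem{HHHKR} J. Herzog, T. Hibi, F. Hreinsd\'ottir, T. Kahle, J. Rauh,
\emph{Binomial edge ideals and conditional independence statements}, Adv. in Appl.
Math. \textbf{45} (2010), 317--333.

\bibitem{HV} D. T. Hoang, T. Vu, \emph{Betti numbers of skew Ferrers ideals},
arXiv:2612.43215.

\bibitem{MM} K. Matsuda, S. Murai, \emph{Regularity bounds for binomial edge
ideals}, J. Commut. Algebra \textbf{5} (2013), 141--149.

\bibitem{NR} U. Nagel, V. Reiner, \emph{Betti numbers of monomial ideals and shifted
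skew shapes}, Electron. J. Combin. \textbf{16} (2009), no.~2, Research Paper 3.

\bibitem{Oh} M. Ohtani, \emph{Graphs and ideals generated by some $2$-minors}, Comm.
Algebra \textbf{39} (2011), 905--917.

\bibitem{P} I. Peeva, \emph{Graded Syzygies}, Algebra and Applications \textbf{14},
Springer, 2011.

\bibitem{P2} I. Peeva, \emph{Closed binomial edge ideals}, J. Reine Angew. Math.
\textbf{803} (2023), 1--33.

\bibitem{W} R. Woodroofe, \emph{Matchings, coverings, and Castelnuovo--Mumford
regularity}, J. Commut. Algebra \textbf{6} (2014), 287--304.

\end{thebibliography}

\end{document}
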